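\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title[Toda systems with measure sources]{Degree counting for $SU(3)$ Toda systems with measure sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

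\begin{document}

\begin{abstract}
Lee, Li, Wei, Yang and Zhang computed the Leray--Schauder degree of the $SU(3)$ Toda system on a closed surface for smooth weights and finitely many Dirac sources. We extend their formula to sources that are arbitrary finite signed measures with atoms greater than $-1$, and to weights whose logarithms have vanishing mean oscillation. When each parameter avoids a closed countable set, a partial sum of an infinite product over the atoms is the Euler characteristic of the energy space relative to the low sublevels. This number is the degree whenever the solution set is bounded, and a solution exists whenever it is nonzero.

The a priori bound does not extend in the same generality. With continuous weights, we prove it for sources bounded above by an $L^q$ function, $q>1$, and find exactly the strengths of a Dirac source for which it always holds. We also show that it can fail for an integrable source.
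\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a closed, connected and oriented surface with a smooth metric of area one, and $\chi$ is its Euler characteristic. Given finite signed Radon measures $\omega_1,\omega_2$ on $M$ and parameters $\rho_1,\rho_2>0$, we study the Leray--Schauder degree of the system
\begin{equation}\label{eq:source}
 -\Delta_gv_i=\sum_{j=1}^2K_{ij}\rho_j
 \left(\frac{h_j^*e^{v_j}}{\int_Mh_j^*e^{v_j}}-1\right)
 -4\pi\bigl(\omega_i-\omega_i(M)\bigr),\qquad \int_Mv_i=0,
\end{equation}
where $i=1,2$ and $K=\begin{psmallmatrix}2&-1\\-1&2\end{psmallmatrix}$. Our standing assumptions are
\begin{equation}\label{eq:H}
 \alpha_{p,i}:=\omega_i(\{p\})>-1\quad(p\in M),\qquad
 h_i^*>0,\qquad h_i^*,\ 1/h_i^*\in L^q(M)\quad\text{for all }q<\infty .
\end{equation}
Let $S$ be the countable set of points at which $\omega_1$ or $\omega_2$ has an atom. It may be dense, and the nonatomic parts of the measures are arbitrary. For $p\in M$ we write
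\[
 a_p=(a_{p,1},a_{p,2})=(A_p,B_p):=(1+\alpha_{p,1},1+\alpha_{p,2}).
\]
Such sources arise on Alexandrov surfaces of bounded integral curvature without cusps, whose conformal factors are exponentials of potentials of measures \cite{Tro}.

Let $G$ be the mean-zero Green function of $-\Delta_g$, and put $\G\nu=4\pi\int_MG(\cdot,y)\,d\nu(y)$ for a measure or an integrable function $\nu$. With
\[
 h_i:=h_i^*e^{-\G\omega_i},\qquad u_i:=v_i+\G\omega_i,
\]
the system becomes
\begin{equation}\label{eq:toda}
 u=\mathcal T_\rho u:=K\G f(u),\qquad
 f_i(u):=\frac{\rho_i}{4\pi}\,\frac{h_ie^{u_i}}{\int_Mh_ie^{u_i}} .
\end{equation}
By Lemma~\ref{lem:compare}, $h_i\in L^q(M)$ for some $q>1$. So $\mathcal T_\rho$ is a compact map of the space $X_0$ of continuous mean-zero pairs, and by a solution we mean a fixed point in $X_0$. If the solution set is bounded, $d_\omega(\rho)$ denotes the Leray--Schauder degree of $I-\mathcal T_\rho$ on a ball containing it.

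Let $\Hh$ be the space of mean-zero pairs in $H^1(M)^2$, with $\|u\|^2=\sum_{i,j}(K^{-1})_{ij}\int_M\nabla u_i\cdot\nabla u_j$. Then $I-\mathcal T_\rho$ is the gradient of the smooth functional
\[
 J_\rho(u)=\frac12\|u\|^2-\sum_{i=1}^2\rho_i\log\int_Mh_ie^{u_i}.
\]
By the Moser--Trudinger inequality and $W^{2,q}$ estimates, $\mathcal T_\rho$ is a compact map from either of $X_0$ and $\Hh$ into their intersection. Hence the solutions, their boundedness and the degree are the same in both spaces.

Degree counting for the scalar mean field equation began with Y.~Y.~Li \cite{Li}. Chen and Lin computed the degree, first for smooth weights \cite{CL03} and then with Dirac sources \cite{CL15}. Malchiodi \cite{Mal} obtained the regular formula from the Euler characteristic of the low sublevels. In the absence of sources, the compactness behind these results needs little regularity, since the theorems of Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS} apply to continuous weights.

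For the Toda system, the local masses were studied by Jost, Lin and Wang \cite{JLW} and, at a source, by Lin, Wei and Zhang \cite{LWZ} and Lin, Wei, Yang and Zhang \cite{LWYZ}. Battaglia and Mancini \cite{BaMa} showed that some component concentrates completely along every blowing-up sequence. The first degree jumps were found in \cite{LLWY,LLYZ}. Lee, Li, Wei, Yang and Zhang then computed the degree of the regular system \cite{Reg} and of the system with finitely many sources of any strengths greater than $-1$ \cite{Sing}. Hu, Wang and Zhang \cite{HWZ} allowed a boundary and a linear term.

These degree formulas for the Toda system assume smooth weights and finitely many Dirac sources. The local analysis in \cite{HWZ} allows Lipschitz weights, and the gradient bound is needed for the Pohozaev identity. For the weights considered here that identity can fail, and solutions can blow up while neither component concentrates completely. We show that the degree formula nevertheless remains valid.

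\subsection{Main results}

We begin with the exceptional parameters. For $i=1,2$, let
\[
 \Gamma_i=4\pi\Bigl\{n+\sum_{p\in\Sigma}e_p:\ n\in\Z_{\ge0},\ \Sigma\subset S\text{ finite},\ e_p\in\{a_{p,i},A_p+B_p\}\Bigr\}.
\]
Define $\widehat\Gamma_i\supset\Gamma_i$ in the same way, with the condition on $e_p$ replaced by
\[
 e_p\in\{a_{p,i},A_p+B_p\}+\Z,\qquad e_p\ge\min\{1,a_{p,i}\}.
\]
Both sets are closed and countable (Lemma~\ref{lem:series}). They coincide if, at each $p\in S$, the two strengths are both nonpositive or both integers.

As in \cite{Sing}, put
\[
 P_{A,B}(x,y)=1-x^A-y^B+x^Ay^{A+B}+x^{A+B}y^B-x^{A+B}y^{A+B}.
\]
For a finite set $\Sigma\subset S$, write
\begin{equation}\label{eq:series}
 \mathscr J_\Sigma=P_{1,1}^{\chi}\prod_{p\in\Sigma}\frac{P_{A_p,B_p}}{P_{1,1}}
 =\sum_{s,t\ge0}c^\Sigma_{s,t}x^sy^t,\qquad
 \mathscr D_\Sigma(\rho)=\sum_{4\pi s<\rho_1,\ 4\pi t<\rho_2}c^\Sigma_{s,t}.
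\end{equation}
Suppose $\rho_i\notin\Gamma_i$ for $i=1,2$. By Lemma~\ref{lem:series}, $\mathscr D_\Sigma(\rho)$ is independent of $\Sigma$ once $\Sigma$ contains the finite set
\[
 S_\rho=\bigl\{p\in S:\ 4\pi(|\alpha_{p,1}|+|\alpha_{p,2}|)\ge\min_i\dist(\rho_i,\Gamma_i)\bigr\}.
\]
We call this value $\mathscr D_\omega(\rho)$. It is the partial sum of the product over all atoms.

A function belongs to $\mathrm{VMO}(M)$ if its mean oscillation on balls of radius $r$ tends uniformly to zero with $r$. This space contains $C^0(M)$ and $H^1(M)$. By the John--Nirenberg inequality, $\log h_i^*\in\mathrm{VMO}(M)$ implies the condition on $h_i^*$ in \eqref{eq:H}.

\begin{theorem}[Degree formula]\label{thm:main}
Assume \eqref{eq:H} and one of the following conditions.
\begin{itemize}
\item[\textup{(i)}] $\log h_i^*\in\mathrm{VMO}(M)$ and $\rho_i\notin\widehat\Gamma_i$ for $i=1,2$.
\item[\textup{(ii)}] $\rho_i\notin\Gamma_i$ for $i=1,2$, and the solutions with parameters near $\rho$ are uniformly bounded.
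\end{itemize}
Then, for all large $L$, the homology $H_*(\Hh,\{J_\rho\le-L\};\mathbb Q)$ is finite dimensional and has Euler characteristic $\mathscr D_\omega(\rho)$. If the solution set at $\rho$ is bounded, then
\begin{equation}\label{eq:degree}
 d_\omega(\rho)=\mathscr D_\omega(\rho).
\end{equation}
Whether or not it is bounded, the solution set is nonempty when $\mathscr D_\omega(\rho)\ne0$.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem~1.1]{Sing} imply (ii), by Proposition~2.3 and Lemma~2.4 of that paper. That theorem is therefore a special case of Theorem~\ref{thm:main}. It is also an ingredient of our proof. We do not know whether $\widehat\Gamma_i$ can always be replaced by $\Gamma_i$ in (i).
\end{remark}

We next ask when the solution set is bounded. Put
\[
 \mathcal R=\bigl\{(A,B)\in(0,\infty)^2:\ A+B\le2\bigr\}\cup\bigl([1,2]\times\{1\}\bigr)\cup\bigl(\{1\}\times[1,2]\bigr).
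\]

\begin{theorem}[A priori bounds]\label{thm:bounds}
Assume \eqref{eq:H} and condition \textup{(i)} of Theorem~\ref{thm:main}. Suppose that every $p\in M$ satisfies one of the following, where $z$ is a conformal coordinate centered at $p$.
\begin{itemize}
\item[\textup{(a)}] $A_p+B_p<2$.
\item[\textup{(b)}] $a_p\in\mathcal R$, and $h_i\ge c|z|^{2\alpha_{p,i}}$ near $p$ for $i=1,2$ and some $c>0$.
\item[\textup{(c)}] $\log h_i-2\alpha_{p,i}\log|z|$ is Lipschitz near $p$ for $i=1,2$.
\end{itemize}
Then the solutions with parameters near $\rho$ are uniformly bounded, and \eqref{eq:degree} holds.
\end{theorem}

\begin{corollary}[Continuous weights]\label{cor:continuous}
Let $h_1^*,h_2^*$ be positive and continuous.
\begin{itemize}
\item[\textup{(i)}] Suppose $\omega_1,\omega_2\le k\,dV_g$ with $k\in L^q(M)$, $q>1$. Then the degree is defined and given by \eqref{eq:degree} whenever $\rho_i\notin\Gamma_i$ for $i=1,2$.
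\item[\textup{(ii)}] Suppose the $\omega_i$ are finite sums of Dirac masses and $a_p\in\mathcal R$ for all $p$. Then the same holds whenever $\rho_i\notin\widehat\Gamma_i$ for $i=1,2$.
\item[\textup{(iii)}] Suppose $\chi\le0$ and all $\alpha_{p,i}$ are integers, the nonatomic parts being arbitrary. Then there is a solution whenever $\rho_1,\rho_2\notin4\pi\Z$.
\end{itemize}
\end{corollary}

For smooth weights and Dirac sources, part (iii) is contained in \cite{BJMR}. Our last theorem shows that boundedness has to be assumed in \eqref{eq:degree}, that $\mathcal R$ is optimal, and that the lower bound in (b) cannot be dropped.

\begin{theorem}[Unbounded solution sets]\label{thm:unbounded}
In each of the following situations there are parameters $\rho_i\notin\widehat\Gamma_i$, $i=1,2$, for which the solution set is unbounded.
\begin{itemize}
\item[\textup{(i)}] $\omega_i=\alpha_{p,i}\delta_p$ with any given $a_p\notin\mathcal R$, and $h_1^*,h_2^*$ are suitable positive continuous functions.
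\item[\textup{(ii)}] $h_1^*=h_2^*=1$, and $\omega_1,\omega_2$ are suitable measures with densities in $L^1(M)$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:main} has two parts. First we determine the local masses modulo integers without using derivatives of the weights. We apply the holonomy argument of \cite[Lemma~2.1]{Sing}, which is related to the monodromy argument of \cite{LWYZ}, to the limit on each scale separately. We then show that no mass lies between the scales. This bounds the integrals $\int_Mh_ie^{u_i}$, though not the solutions.

Second, we show that this weaker bound makes $J_\rho$ satisfy the Palais--Smale condition for a complete metric on $\Hh$. This is a variant of the deformation lemma of Lucia \cite{Lucia}. The low sublevels then have the homology of those of a system with finitely many sources, and we pass between sublevels and degrees as in \cite{Mal}.

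Theorem~\ref{thm:unbounded} rests on blow-up without concentration, a phenomenon found by Lin and Tarantello \cite{LT} for a scalar equation with collapsing sources.

\section{Proof of the degree formula}

\subsection{Local masses and notation}

By \eqref{eq:toda}, masses are measured in units of $4\pi$. We write $\one=(1,1)$, $|\sigma|=\sigma_1+\sigma_2$ for a nonnegative pair, and $D_r=\{z\in\C:|z|<r\}$. Let $b_D$ be the mean of $b$ on a disk $D$, and let $[b]_D$ be the supremum of the means of $|b-b_{D'}|$ on disks $D'\subset D$. For pairs we take the larger of the two seminorms.

For a compactly supported finite signed measure $\nu$ on $\C$, put
\[
 N\nu(z)=-2\int\log|z-\zeta|\,d\nu(\zeta).
\]
The logarithm has bounded mean oscillation. Splitting $\nu$ at $|\zeta|=Lr$ therefore gives
\begin{equation}\label{eq:bmo}
 [N\nu]_{D_r}\le C|\nu|(D_{Lr})+CL^{-1}|\nu|(\C),\qquad L\ge2 .
\end{equation}
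We use the John--Nirenberg inequality \cite{JN} in the form
\begin{equation}\label{eq:JN}
 \frac1{\pi r^2}\int_{D_r}e^{\lambda|b-b_{D_r}|}\le C
 \qquad\text{if }\lambda[b]_{D_{2r}}\le c_0,
\end{equation}
with absolute constants $c_0,C>0$. In particular, there is $c_1>0$ such that, for a finite signed measure $\nu$ on $M$,
\begin{equation}\label{eq:exp}
 |\nu|(\{p\})<c_1/\lambda\quad\Longrightarrow\quad e^{\lambda|\G\nu|}\text{ is integrable near }p .
\end{equation}

Let $a=(a_1,a_2)=(A,B)\in(0,\infty)^2$. For a pair $f$ of nonnegative, compactly supported integrable functions on $\C$, put
\[
 b_i(f,a)=\log f_i-2(a_i-1)\log|z|-(KNf)_i
\]
where $f_i>0$. Let $\mathscr M(a)$ be the set of pairs $\sigma$ for which there is a sequence $f^k$, positive a.e.\ in $D_1$ and zero outside, with
\begin{equation}\label{eq:local}
 f^k\rightharpoonup\sigma\delta_0\quad\text{on }\C,\qquad [b(f^k,a)]_{D_1}\to0 .
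\end{equation}
Finally, let
\[
 W(a)=\{(0,0),(A,0),(0,B),(A,A+B),(A+B,B),(A+B,A+B)\}.
\]

\begin{proposition}[Local masses]\label{prop:mass}
Every $\sigma\in\mathscr M(a)$ belongs to $W(a)+\Z^2$. For each $i$, either $\sigma_i=0$ or $\sigma_i\ge\min\{1,a_i\}$.
\end{proposition}

\begin{proposition}[The normalizing integrals]\label{prop:integrals}
Under condition \textup{(i)} of Theorem~\ref{thm:main}, the integrals $\int_Mh_ie^{u_i}$ are uniformly bounded over all solutions with parameters near $\rho$.
\end{proposition}

Fix $\rho$ and write
\[
 Q(u)=\tfrac12\|u\|^2,\qquad R(u)=\sum_i\rho_i\log\int_Mh_ie^{u_i},\qquad
 J^t=tQ-R,\qquad X_{t,L}=\{J^t\le-L\}.
\]
Thus $J^1=J_\rho$, and the critical points of $J^t$ are the solutions with parameter $\rho/t$. We call a compact interval $I\subset(0,\infty)$ \emph{tame} for $R$ if $R$ is bounded above on the set of all critical points of the $J^t$, $t\in I$. Homology has rational coefficients.

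\begin{proposition}[The low sublevels]\label{prop:morse}
Let $I$ be tame for $R$. There is $L_0$ such that the following hold for $t\le t'$ in the interior of $I$ and $L_0\le L\le L'$.
\begin{itemize}
\item[\textup{(i)}] $X_{t',L'}$ is a deformation retract of $X_{t,L}$.
\item[\textup{(ii)}] If the critical set of $J^t$ is bounded, then $H_*(\Hh,X_{t,L})$ is finite dimensional and has Euler characteristic $d_\omega(\rho/t)$.
\end{itemize}
\end{proposition}

These three propositions are proved in Sections~\ref{sec:mass}, \ref{sec:compact} and \ref{sec:morse}. We also use the following known result.

\begin{theorem}[{\cite[Theorem~1.1(i) and Proposition~2.3]{Sing}}]\label{thm:finite}
Let $\Sigma$ be finite, let $\omega_i=\sum_{p\in\Sigma}\alpha_{p,i}\delta_p$ with $\alpha_{p,i}>-1$, and let $h_i^*$ be smooth and positive. There are locally finite sets $\mathcal C_1,\mathcal C_2\subset(0,\infty)$ such that, if $\rho_i\notin\mathcal C_i$ for $i=1,2$, the solution set is bounded and the degree is $\mathscr D_\Sigma(\rho)$.
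\end{theorem}

\subsection{Reduction to finitely many sources}

The strengths are summable, so $\inf_{p,i}a_{p,i}>0$.

\begin{lemma}[The exceptional sets and the series]\label{lem:series}
The sets $\Gamma_i$ and $\widehat\Gamma_i$ are countable and closed. Each $\mathscr D_\Sigma$ is locally constant on $\{\rho:\rho_1\notin\Gamma_1,\ \rho_2\notin\Gamma_2\}$. At such a parameter, $\mathscr D_\Sigma(\rho)$ is the same for all finite $\Sigma\supset S_\rho$.
\end{lemma}

\begin{proof}
Countability is clear. Along a convergent sequence in either set, the number of terms $e_p$ is bounded. After passing to a subsequence, $n$ and the number of terms are constant, and each term either has constant $p$ and $e_p$ or runs through distinct points $p$. In the second case the strengths tend to zero, so we may assume that the term tends to a nonnegative integer. Hence the limit lies in the same set.

The exponents of $\mathscr J_\Sigma$ lie in $(\Gamma_1\times\Gamma_2)/4\pi$, which gives the second assertion. For $p\in S\setminus\Sigma$ write
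\[
 \mathscr J_\Sigma=(\mathscr J_\Sigma P_{1,1}^{-1})\,P_{1,1},\qquad
 \mathscr J_{\Sigma\cup\{p\}}=(\mathscr J_\Sigma P_{1,1}^{-1})\,P_{A_p,B_p},
\]
and expand both products without collecting terms. The terms correspond one to one, with equal coefficients. The exponents in the first expansion lie in $(\Gamma_1\times\Gamma_2)/4\pi$, and each changes by at most $|\alpha_{p,1}|+|\alpha_{p,2}|$. If $p\notin S_\rho$, no exponent reaches or crosses its cut-off $\rho_i/4\pi$.
\end{proof}

For finite $\Sigma\subset S$, put $h_i^\Sigma=\exp(-\sum_{p\in\Sigma}\alpha_{p,i}\G\delta_p)$. Define $R^\Sigma$ and $X^\Sigma_{t,L}$ with these weights in place of $h_i$.

\begin{lemma}[Comparison of the functionals]\label{lem:compare}
There is $q>1$ such that $h_i$ and all $h_i^\Sigma$ belong to $L^q(M)$. Given $\eta>0$, for every sufficiently large finite $\Sigma\subset S$ there is $C$ with
\begin{equation}\label{eq:compare}
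 |R-R^\Sigma|\le\eta Q+C\quad\text{on }\Hh .
\end{equation}
\end{lemma}

\begin{proof}
Choose $1<q<q_0$ with $q_0\alpha_{p,i}>-1$ for all $p,i$. Then $h_i^\Sigma\in L^{q_0}$. Put
\[
 b=\log(h_i/h_i^\Sigma)=\log h_i^*-\G(\omega_i|_{M\setminus\Sigma}).
\]
For any $\lambda$, \eqref{eq:H} and \eqref{eq:exp} show that $e^{\lambda|b|}\in L^1(M)$ once $\Sigma$ is large. In particular $h_i\in L^q$.

Let $(k,k')$ be the pair $(h_i,h_i^\Sigma)$ in either order, and let $0<\eps<1$. By H\"older's inequality,
\[
 \int_Mk'e^{u_i}\le\Bigl(\int_Mke^{u_i}\Bigr)^{1-\eps}
 \Bigl(\int_Mke^{|b|/\eps}e^{u_i}\Bigr)^{\eps}.
\]
Take $\Sigma$ so large that $e^{|b|/\eps}\in L^{2q'}$, where $q'=q/(q-1)$. By the Moser--Trudinger inequality, the last integral is at most
\[
 C\|e^{u_i}\|_{2q'}\le C'e^{C_1Q(u)},
\]
where $C_1$ depends only on $q$ and $M$. Jensen's inequality gives $\log\int_Mke^{u_i}\ge\int_M\log k$. Therefore
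\[
 \log\int_Mk'e^{u_i}\le\log\int_Mke^{u_i}+\eps C_1Q(u)+C'' .
\]
It remains to choose $\eps$ with $\eps C_1(\rho_1+\rho_2)\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1. Choice of parameters and sources.}
There is a compact interval $I_0$, with $1$ in its interior, which is tame for $R$ and on which $\rho_i/t\notin\Gamma_i$. Under (i) this follows from Proposition~\ref{prop:integrals}, and under (ii) it is immediate. Since the $\widehat\Gamma_i$ are closed and countable, the interior of $I_0$ contains an interval
\[
 I=[t_0-3\eta,t_0+3\eta],\qquad\eta>0,
\]
on which $\rho_i/t\notin\widehat\Gamma_i$. Choose a finite $\Sigma\supset S_\rho$ satisfying \eqref{eq:compare}. The exceptional sets for the weights $h_i^\Sigma$ are contained in the $\widehat\Gamma_i$. Proposition~\ref{prop:integrals}, applied to these weights, shows that $I$ is also tame for $R^\Sigma$.

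\step{Step 2. Comparison of the sublevels.}
By \eqref{eq:compare},
\[
 X_{t_0+2\eta,L+2C}\subset X^\Sigma_{t_0+\eta,L+C}\subset X_{t_0,L}\subset X^\Sigma_{t_0-\eta,L-C}.
\]
For large $L$, Proposition~\ref{prop:morse}(i) shows that the composite of the first two inclusions induces an isomorphism of $H_*(\Hh,\cdot)$. So does the composite of the last two. The map induced by the middle inclusion is therefore both surjective and injective. Applying Proposition~\ref{prop:morse}(i) on $I_0$ and on $I$, we obtain
\begin{equation}\label{eq:iso}
 H_*(\Hh,X_{1,L})\cong H_*(\Hh,X^\Sigma_{t,L})\qquad\text{for }|t-t_0|<3\eta .
\end{equation}

\step{Step 3. The degree.}
Choose $t$ in \eqref{eq:iso} with $\rho_i/t\notin\mathcal C_i$ for $i=1,2$. By Theorem~\ref{thm:finite} and Proposition~\ref{prop:morse}(ii), the right-hand side is finite dimensional with Euler characteristic $\mathscr D_\Sigma(\rho/t)$. By Lemma~\ref{lem:series}, this number equals $\mathscr D_\Sigma(\rho)=\mathscr D_\omega(\rho)$. This proves the first assertion.

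If the solution set at $\rho$ is bounded, Proposition~\ref{prop:morse}(ii) with $t=1$ gives \eqref{eq:degree}. An empty solution set is bounded and has degree zero, so the last assertion follows.
\end{proof}

\section{Local masses for weights of small mean oscillation}\label{sec:mass}

In the next two lemmas, $f^k$ are pairs of nonnegative, compactly supported functions on $\C$ with bounded masses, and $f^k\rightharpoonup\mu$ locally on $\C$.

\begin{lemma}[Atoms of a limit]\label{lem:atom}
If $\lim_{r\to0}\limsup_k[b(f^k,a)]_{D_r}=0$, then $\mu(\{0\})\in\mathscr M(a)$.
\end{lemma}

\begin{proof}
Let $r_k\to0$ so slowly that $[b(f^k,a)]_{D_{r_k}}\to0$ and that the masses of $f^k$ in $D_{r_k^2}$ and in $D_{\sqrt{r_k}}$ both tend to $\mu(\{0\})$. By \eqref{eq:bmo} with $L=r_k^{-1/2}$, the potential of the part of $f^k$ outside $D_{r_k}$ has seminorm $o(1)$ on $D_{r_k}$. Hence the restrictions of $r_k^2f^k(r_kz)$ to $D_1$ satisfy \eqref{eq:local}.
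\end{proof}

For a finite measure put $\widetilde N\nu(z)=-2\int\log\frac{|z-\zeta|}{1+|\zeta|}\,d\nu(\zeta)$. When $\nu$ has compact support, this differs from $N\nu$ by a constant.

\begin{lemma}[Limits on the plane]\label{lem:limit}
There is $\eps_0(a)>0$ with the following property. Suppose $[b(f^k,a)]_{D_L}\to0$ for every $L$. Then each $\mu_i$ is the sum of a density $g_i$ and finitely many atoms, each of mass at least $\eps_0(a)$. Either $g_i\equiv0$, or
\begin{equation}\label{eq:limit}
 \log g_i=2(a_i-1)\log|z|+(K\widetilde N\mu)_i+c_i
\end{equation}
for a constant $c_i$. The $g_i$ are smooth away from $0$ and the atoms of $\mu$. For $y\ne0$ we have $\mu(\{y\})\in\mathscr M(\one)$.
\end{lemma}

We call such a measure $\mu$ a \emph{limit of type $a$}.

\begin{proof}
Write
\[
 f_i^k=|z|^{2a_i-2}\exp\bigl((K\widetilde Nf^k)_i+\beta_i^k+c_i^k\bigr),
\]
where $c_i^k$ is constant and $\beta_i^k$ has mean zero on $D_1$. Then $\beta_i^k\to0$ in $L^1_{\rm loc}$. By \eqref{eq:JN}, for any $\lambda$ and $L$, the functions $e^{\beta_i^k}$ are bounded in $L^\lambda(D_L)$ for large $k$.

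As a function of $\zeta$ with values in $L^1(D_L)$, the kernel of $\widetilde N$ is continuous and vanishes at infinity. So $\widetilde Nf^k\to\widetilde N\mu$ in $L^1_{\rm loc}$. Jensen's inequality on $D_1$ bounds $c_i^k$ from above. Along a subsequence, $c_i^k\to c_i\in[-\infty,\infty)$ and $f_i^k$ converges a.e.\ to the function $g_i$ given by \eqref{eq:limit}, with $g_i\equiv0$ if $c_i=-\infty$.

Fix $s>1$ and $\lambda$ such that the product of $|z|^{2a_i-2}$ with two functions in $L^\lambda_{\rm loc}$ belongs to $L^s_{\rm loc}$. By \eqref{eq:bmo} and \eqref{eq:JN}, there is $\eps_0$, depending only on $\lambda$, such that $\exp(2\widetilde Nf_i^k)$ is bounded in $L^\lambda$ near every $y$ with $\mu_i(\{y\})<\eps_0$. The potential of the other component enters with a minus sign and is locally bounded below. Thus $f_i^k$ is bounded in $L^s$ near $y$, and $\mu_i$ has density $g_i$ there. Only finitely many points $y$ remain.

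Smoothness follows from elliptic regularity. For the last assertion, translate $y$ to the origin and apply Lemma~\ref{lem:atom} with type $\one$, using the continuity of $\log|z|$ at $y$.
\end{proof}

For $x\in\mathbb R^2$ put
\[
 \iota(x)=\diag(x_1,x_2-x_1,-x_2),\qquad
 \Theta_a(x)=\operatorname{tr}\exp\bigl(2\pi\mathrm i\,\iota(x-K^{-1}a)\bigr).
\]
The trace of a matrix in $SU(3)$ determines its characteristic polynomial. The six permutations of the diagonal of $\iota(K^{-1}a)$ are the matrices $\iota(K^{-1}a-w)$, $w\in W(a)$. Hence
\begin{equation}\label{eq:trace}
 \Theta_a(\sigma)=\Theta_a(0)\quad\Longleftrightarrow\quad\sigma\in W(a)+\Z^2 .
\end{equation}

\begin{lemma}[The total mass of a limit]\label{lem:total}
Let $\mu$ be a limit of type $a$.
\begin{itemize}
\item[\textup{(i)}] If $\mu(\{y\})\in\Z^2$ for all $y\ne0$, then $\Theta_a(\mu(\C))=\Theta_a(\mu(\{0\}))$.
\item[\textup{(ii)}] If $\mu_i\ne0$ has no atoms, then $\mu_i(\C)\ge\min\{1,a_i\}$.
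\end{itemize}
\end{lemma}

\begin{proof}
Since $g_1,g_2$ are integrable, the Cauchy--Schwarz inequality gives circles about any given point, with radii tending to $0$ or to $\infty$ as we wish, along which
\begin{equation}\label{eq:circles}
 \oint(\sqrt{g_1}+\sqrt{g_2})\,|dz|\to0 .
\end{equation}

\step{Step 1. Holonomy.}
We use the connection from the proof of \cite[Lemma~2.1]{Sing}. Let $E_{jl}$ be the matrix units, and put
\begin{gather*}
 \Phi=\iota\bigl(2K^{-1}(a-\one)\log|z|+\widetilde N\mu\bigr),\\
 \mathcal A=\tfrac12(\partial-\bar\partial)\Phi+\sum_{j=1}^2\sqrt{\pi g_j}\,\bigl(E_{j,j+1}\,dz-E_{j+1,j}\,d\bar z\bigr).
\end{gather*}
This is a smooth $\mathfrak{su}(3)$ connection away from $0$ and the atoms. It is flat. Indeed, the off-diagonal entries of $d\mathcal A+\mathcal A\wedge\mathcal A$ vanish because $\Phi_{jj}-\Phi_{j+1,j+1}=\log g_j-c_j$ whenever $g_j\not\equiv0$. The diagonal entries vanish because $\Delta\Phi=-4\pi\iota(g)$.

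The integral of the diagonal part of $\mathcal A$ over the boundary of a disk $D$ is
\[
 \frac{\mathrm i}2\int_D\Delta\Phi
 =2\pi\mathrm i\,\iota\bigl(\delta_0(D)(K^{-1}a-\one)-\mu(D)\bigr).
\]
By unitarity, deleting the off-diagonal part changes the holonomy by at most a constant times the integral in \eqref{eq:circles}. By flatness, the conjugacy class of the holonomy is constant for small radii about a point, and also for large radii. Its trace is therefore $\Theta_a(\mu(\{0\}))$ about $0$ and $\Theta_a(\mu(\C))$ on large circles. About any other atom the trace is $3$, so the holonomy is the identity. The holonomies about $0$ and on large circles are thus conjugate, which proves (i).

\step{Step 2. The isoperimetric inequality.}
Put $m=\min\{1,a_i\}$. The function $w=\log g_i$ is a difference of subharmonic functions, and
\[
 -\Delta w\le8\pi e^w+4\pi(1-m)\delta_0 .
\]
For such a function, Alexandrov's isoperimetric inequality (see \cite[\S2]{BZ} or \cite{BC}) states that
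\[
 \Bigl(\oint_{\partial D_r}e^{w/2}|dz|\Bigr)^2\ge4\pi V_r(m-V_r),\qquad V_r=\int_{D_r}e^w .
\]
Letting $r\to\infty$ along the circles in \eqref{eq:circles} gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Let $f^k$ satisfy \eqref{eq:local} with $\sigma\ne0$. Fix a rational $\eps_0\in(0,1)$ below both $\eps_0(a)$ and $\eps_0(\one)$.

\step{Step 1. The lower bound.}
Suppose $\sigma_i>0$. Choose a disk of least radius $\delta_k$ on which $f_i^k$ has mass $\frac12\min\{\eps_0,\sigma_i\}$, and let $x_k$ be its center. Then $x_k,\delta_k\to0$. Pass to a subsequence and rescale by $\delta_k$, about $0$ if $|x_k|/\delta_k$ is bounded and about $x_k$ if $|x_k|/\delta_k\to\infty$. We obtain a limit $\mu$ of type $a$ or $\one$, respectively, with $\mu_i\ne0$.

Every open unit disk has $\mu_i$-mass less than $\eps_0$, so $\mu_i$ has no atoms. Lemma~\ref{lem:total}(ii) gives $\sigma_i\ge\mu_i(\C)\ge\min\{1,a_i\}$.

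\step{Step 2. The scales about the origin.}
Put $\sigma^k(t)=\int_{|z|<e^t}f^k$. For $0<s<|\sigma|$ and large $k$, define $t_k(s)$ by $|\sigma^k(t_k(s))|=s$. Then $t_k(s)\to-\infty$. The curves $s\mapsto\sigma^k(t_k(s))$ are nondecreasing in each coordinate and uniformly Lipschitz. Along a subsequence they converge to a Lipschitz curve $\gamma$ on $[0,|\sigma|]$ with
\[
 \gamma(0)=0,\qquad\gamma(|\sigma|)=\sigma,\qquad|\gamma(s)|=s .
\]
We may also assume that, for each rational $s\in(0,|\sigma|)$, the rescalings of $f^k$ by $e^{t_k(s)}$ about $0$ converge to a limit $\mu^s$ of type $a$. Put
\[
 I_s=\bigl[\,|\mu^s(\{0\})|,\ |\mu^s(\C)|\,\bigr]\ni s .
\]
For all but countably many $r>0$, we have $\sigma^k(t_k(s)+\log r)\to\mu^s(D_r)$. Letting $r\to0$ and $r\to\infty$ gives three facts.
\begin{itemize}
\item The values of $\gamma$ at the endpoints of $I_s$ are $\mu^s(\{0\})$ and $\mu^s(\C)$.
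\item If $s'$ is interior to $I_s$, then $t_k(s')-t_k(s)$ is bounded.
\item If $s'\notin I_s$, then $|t_k(s')-t_k(s)|\to\infty$.
\end{itemize}
If the interiors of $I_s$ and $I_{s'}$ meet, then $t_k(s)-t_k(s')$ is bounded. In that case $\mu^s$ and $\mu^{s'}$ differ by a dilation, and $I_s=I_{s'}$.

\step{Step 3. No mass lies between the scales.}
We show that $Z=(0,|\sigma|)\setminus\bigcup_sI_s$ has measure zero. Let $s_0\in Z$ and suppose
\[
 \theta:=(a-K\gamma(s_0))_i\ne0 .
\]
We claim that $\gamma_i$ is constant near $s_0$.

Choose rationals $s_-<s_0<s_+$ close to $s_0$, and put $T_k=[t_k(s_-)+2,t_k(s_+)-1]$. For $t\in T_k$, let $w_k(t)$ be the mean of $\log(|z|^2f_i^k)$ on $Y_t=\{e^{t-1}<|z|<e^t\}$, taken with weight $|z|^{-2}$.

The part of $f^k$ in $\{e^{t-2}<|z|<e^{t+1}\}$ has mass at most $s_+-s_-$, so its potential has small mean oscillation. The potential of the remaining part has bounded oscillation on $Y_t$. Jensen's inequality and \eqref{eq:JN} give
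\begin{equation}\label{eq:annulus}
 C^{-1}e^{w_k(t)}\le\int_{Y_t}f_i^k\le Ce^{w_k(t)},\qquad t\in T_k .
\end{equation}
In particular $w_k\le C$ on $T_k$.

The mean of $Nf^k$ on the circle $|z|=e^t$ has derivative $-2\sigma^k(t)$. If $|t-t'|\le1$, the means of $b_i(f^k,a)$ on $Y_t$ and $Y_{t'}$ differ by at most $C[b(f^k,a)]_{D_1}=o(1)$. Hence, uniformly for $t,t'\in T_k$,
\[
 w_k(t')-w_k(t)=2\int_t^{t'}\bigl(a-K\sigma^k(\tau)\bigr)_i\,d\tau+o(1)|t'-t|+O(1).
\]
If $s_\pm$ are close enough to $s_0$ and $k$ is large, the integrand is within $|\theta|/4$ of $\theta$. Take $t'$ to be the right endpoint of $T_k$ if $\theta>0$, and the left endpoint if $\theta<0$. This gives
\begin{equation}\label{eq:decay}
 w_k(t)\le C-|\theta|\dist(t,\partial T_k).
\end{equation}

Since $s_0\notin I_{s_-}\cup I_{s_+}$, there is an interval $[s',s'']$, with $s_0$ in its interior, that meets neither $I_{s_-}$ nor $I_{s_+}$. By Step~2, the distance from $[t_k(s'),t_k(s'')]$ to $\partial T_k$ tends to infinity. Summing \eqref{eq:annulus} with the help of \eqref{eq:decay}, we get $\gamma_i(s'')=\gamma_i(s')$. This proves the claim.

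It follows that $\dot\gamma_i\,(a-K\gamma)_i=0$ a.e.\ on $Z$, for $i=1,2$. The derivative of a Lipschitz function vanishes a.e.\ on its zero set. Therefore $\dot\gamma_i\,(K\dot\gamma)_i=0$ a.e.\ on $Z$. Since $K$ is positive definite, $\dot\gamma=0$ a.e.\ on $Z$. But $\dot\gamma_1+\dot\gamma_2=1$, so $Z$ has measure zero.

\step{Step 4. The congruence.}
Suppose first that
\begin{equation}\label{eq:integral}
 \mu^s(\{y\})\in\Z^2\qquad\text{for all }s\text{ and all }y\ne0 .
\end{equation}
By Lemma~\ref{lem:total}(i), the Lipschitz function $\Theta_a\circ\gamma$ takes equal values at the endpoints of each $I_s$. The distinct intervals $I_s$ have disjoint interiors and cover almost all of $[0,|\sigma|]$. Integrating the derivative gives $\Theta_a(\sigma)=\Theta_a(0)$. By \eqref{eq:trace}, $\sigma\in W(a)+\Z^2$.

The atoms in \eqref{eq:integral} belong to $\mathscr M(\one)$, by Lemma~\ref{lem:limit}. So it remains to prove that $\mathscr M(\one)\subset\Z^2$. Put $s_1=\eps_0/2$. We show by induction on $n$ that every $\sigma\in\mathscr M(\one)$ with $|\sigma|\le ns_1$ is integral. This is trivial for $n=0$.

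Let $a=\one$ and $0<|\sigma|\le(n+1)s_1$. By Step~1, $|\sigma|\ge1$. Let $x_k\to0$ be the center of a disk of least radius on which $f_1^k+f_2^k$ has mass $s_1$. Replace $f^k$ by the restriction of $\frac14f^k(x_k+z/2)$ to $D_1$. This preserves \eqref{eq:local}, by \eqref{eq:bmo}, because $a=\one$ and the discarded mass tends to zero.

Apply Steps~2 and~3 to the new sequence. By minimality, $\mu^{s_1}$ has no atoms, and $I_{s_1}\supset[0,s_1]$. If $\mu^s$ has an atom at some $y\ne0$, it is not a dilation of $\mu^{s_1}$. Then $I_s$ lies to the right of $I_{s_1}$, so $|\mu^s(\{0\})|\ge s_1$ and $|\mu^s(\{y\})|\le ns_1$. The induction hypothesis gives \eqref{eq:integral}. Hence $\sigma\in W(\one)+\Z^2=\Z^2$.
\end{proof}

\section{Compactness}\label{sec:compact}

In this section condition (i) of Theorem~\ref{thm:main} holds. Let $u^k$ be solutions with parameters $\rho^k\to\rho$, and write their densities as
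\[
 f_i^k=h_ie^{c_i^k+(K\G f^k)_i},\qquad
 c_i^k=\log\frac{\rho_i^k}{4\pi\int_Mh_ie^{u_i^k}} .
\]
Jensen's inequality bounds $c_i^k$ from above. Along a subsequence, $f^k\rightharpoonup\mu$ and $c_i^k\to c_i\in[-\infty,\infty)$.

The proof of Lemma~\ref{lem:limit} applies on $M$, with $h_i\in L^q$ in place of $|z|^{2a_i-2}e^{\beta_i^k}$. It shows that $\mu_i$ is the sum of finitely many atoms and the density
\begin{equation}\label{eq:residual}
 g_i=h_ie^{c_i+(K\G\mu)_i}.
\end{equation}
If $\mu$ has no atoms, then $f^k$ is bounded in $L^s(M)$ for some $s>1$, and so $u^k$ is bounded in $X_0$.

\begin{proof}[Proof of Proposition~\ref{prop:integrals}]
Fix $p\in M$ and a conformal coordinate $z$ centered at $p$, defined near $\overline{D_1}$. Regard $f^k|_{D_1}$ as a density with respect to Euclidean area. The kernel of $\G$ differs from $-2\log|z-\zeta|$ by a smooth function. Hence
\begin{equation}\label{eq:defect}
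 b_i(f^k|_{D_1},a_p)=\log h_i^*-N(\omega_i|_{D_1\setminus\{0\}})+\psi_i^k,
\end{equation}
where $\nabla\psi_i^k$ is uniformly bounded on $D_{1/2}$.

The first term on the right has seminorm $o(1)$ on $D_r$ as $r\to0$, by assumption. So does the second, by \eqref{eq:bmo} with $L=r^{-1/2}$. Lemma~\ref{lem:atom} gives
\begin{equation}\label{eq:atoms}
 \mu(\{p\})\in\mathscr M(a_p)\qquad\text{for every }p\in M .
\end{equation}

If the proposition failed, we could choose the sequence with $c_i=-\infty$ for some $i$. Then $g_i=0$ and $\rho_i=4\pi\sum_p\mu_i(\{p\})$. Proposition~\ref{prop:mass} would give $\rho_i\in\widehat\Gamma_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By Theorem~\ref{thm:main}, it suffices to prove the bound. Suppose $\|u^k\|_{X_0}\to\infty$. Then $\sigma=\mu(\{p\})\ne0$ for some $p$. By Proposition~\ref{prop:integrals}, both $c_i$ are finite. Put $a=a_p=(A,B)$ and $a'=a-K\sigma$.

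\step{Step 1. The residual densities.}
Near $p$, \eqref{eq:residual} reads
\begin{equation}\label{eq:near}
 g_i=|z|^{2a_i'-2}\exp\bigl(\beta_i+(K\G g)_i+O(1)\bigr),\qquad
 \beta_i=\log h_i-2\alpha_{p,i}\log|z| .
\end{equation}
For every $\lambda$, the functions $e^{|\beta_i|}$ and $e^{|\G g_j|}$ belong to $L^\lambda$ near $p$, by \eqref{eq:H} and \eqref{eq:exp}. Since $g_i$ is integrable, H\"older's inequality shows that $|z|^{s(2a_i'-2)}$ is locally integrable for every $0<s<1$. Hence
\begin{equation}\label{eq:dominant}
 a_1'\ge0,\qquad a_2'\ge0 .
\end{equation}
If $a_i'>0$, the same estimates put $g_i$ in $L^s$ near $p$ for some $s>1$. Then $\G g_i$ is bounded near $p$.

\step{Step 2. Condition \textup{(c)}.}
Here the Pohozaev identity is available, and we argue as in \cite{BaMa}. The functions $b_i^k$ in \eqref{eq:defect} are uniformly Lipschitz near $0$. Let $\vartheta$ be a cut-off equal to one near $0$, and put $X(z)=\vartheta(z/r)z$. The identity $\sum_i\int\dv(f_i^kX)=0$ and the symmetry of $K$ give
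\begin{multline*}
 \sum_i\int f_i^k\bigl(\dv X+2(a_i-1)\vartheta(z/r)+X\cdot\nabla b_i^k\bigr)\\
 =\sum_{i,j}K_{ij}\iint_{D_1\times D_1}\frac{(X(z)-X(\zeta))\cdot(z-\zeta)}{|z-\zeta|^2}f_i^k(z)f_j^k(\zeta).
\end{multline*}
The kernel is bounded independently of $r$. It equals one near $(0,0)$, and it is $O(r)$ when either variable stays away from $0$. Letting $k\to\infty$ and then $r\to0$, we get $2a\cdot\sigma=\sigma\cdot K\sigma$. Thus $(a+a')\cdot\sigma=0$, which contradicts \eqref{eq:dominant}.

\step{Step 3. The possible masses for $a\in\mathcal R$.}
Under (a) or (b) we have $a\in\mathcal R$. We show that
\begin{equation}\label{eq:border}
 A+B\ge2\qquad\text{and}\qquad a_1'a_2'=0 .
\end{equation}
By symmetry assume $A\ge B$, so that $B\le1$ and $A\le2$. We use \eqref{eq:atoms}, \eqref{eq:dominant} and Proposition~\ref{prop:mass}.

If $\sigma_1=0$, then $2B\le2\sigma_2\le B$, which is impossible. If $\sigma_2=0$, then $2\min\{1,A\}\le2\sigma_1\le A$. This forces $A=2$ and $a_1'=0$, so \eqref{eq:border} holds. We may therefore assume $\sigma_1\ge\min\{1,A\}$ and $\sigma_2\ge B$.

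Suppose $A\le1$. Since $0\le a_1'+a_2'=A+B-|\sigma|$, we get $\sigma=(A,B)$ and $a'=0$. This gives $A=B$. Each element of $W(A,A)$ differs from $(A,A)$ by $\pm A$ in some coordinate. Hence $A$ is an integer, so $A=B=1$ and \eqref{eq:border} holds.

Suppose $A>1$. Since $K^{-1}$ has positive entries,
\[
 1\le\sigma_1\le(2A+B)/3<A .
\]
We have $A+B\le2$ or $B=1$. In both cases the only element of $\{0,A,A+B\}+\Z$ in $[1,A)$ is $1$. So $\sigma_1=1$, and $B\le\sigma_2\le(1+B)/2$.

If $B=1$, this gives $\sigma_2=1$ and $a_2'=0$. If $B<1$, then $A$ is not an integer. An element of $W(a)$ with integer first coordinate then has second coordinate in $\{0,B\}+\Z$. Hence $\sigma_2=B$, and $0\le a_1'=A+B-2\le0$. This proves \eqref{eq:border}.

\step{Step 4. Conditions \textup{(a)} and \textup{(b)}.}
Condition (a) contradicts \eqref{eq:border}. Under (b), the functions $\beta_i$ are bounded below near $p$, as are the potentials $\G g_i$.

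If $a'=0$, then $(K\G g)_1+(K\G g)_2=\G g_1+\G g_2$ and \eqref{eq:near} give $\sqrt{g_1g_2}\ge c|z|^{-2}$. If $a_i'=0<a_j'$, then $\G g_j$ is bounded near $p$ by Step~1, and $g_i\ge c|z|^{-2}$. Both conclusions contradict the integrability of $g_1$ and $g_2$.
\end{proof}

\section{The low sublevels and the degree}\label{sec:morse}

\begin{proof}[Proof of Proposition~\ref{prop:morse}]
Choose $L_0$ larger than $R(0)$ and larger than the supremum of $R$ over the critical points of the $J^t$, $t\in I$.

\step{Step 1. A complete metric.}
For $u\ne0$ write
\[
 \nabla R(u)=\tau(u)u+n(u),\qquad n(u)\perp u,
\]
and put $Z=\{u:R(u)\ge L_0,\ \tau(u)\in I\}$.

On each bounded subset of $Z$, the norm $\|n\|$ has a positive lower bound. Otherwise there would be a bounded sequence $u_k\in Z$ with $n(u_k)\to0$. Since $\nabla R$ is compact, a subsequence of
\[
 u_k=\tau(u_k)^{-1}\bigl(\nabla R(u_k)-n(u_k)\bigr)
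\]
would converge to a critical point of some $J^t$, $t\in I$, with $R\ge L_0$. This contradicts the choice of $L_0$.

We can therefore choose a smooth positive function $\kappa=\kappa(\|u\|^2)$ with
\[
 \kappa\|u\|\le1\quad\text{on }\Hh,\qquad\kappa\|u\|^2\le\|n(u)\|\quad\text{on }Z .
\]
Give $\Hh$ the Riemannian metric
\[
 |v|_u^2=\frac{\langle u,v\rangle^2}{(1+\|u\|^2)^2}+\kappa^2\|v\|^2 .
\]
It is equivalent to the Hilbert metric on bounded sets, and $\log(1+\|u\|^2)$ is Lipschitz for it. Hence it is complete. Let $\|\cdot\|_*$ denote the dual norm.

We have $|u|_u\le2$ and $|n|_u=\kappa\|n\|$. Testing $dJ^t(u)$ with $u$ and with $n(u)$ gives
\[
 \|dJ^t(u)\|_*\ge\max\bigl\{|t-\tau(u)|Q(u),\ \|n(u)\|/\kappa\bigr\}.
\]
Use the first bound if $\tau(u)\notin I$ and the second if $\tau(u)\in I$. For $t\in I$ we obtain
\begin{equation}\label{eq:gradient}
 \|dJ^t(u)\|_*\ge\min\{2,\dist(t,\partial I)\}\,Q(u)\qquad\text{whenever }R(u)\ge L_0 .
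\end{equation}

\step{Step 2. The deformations.}
Let $t$ be interior to $I$. Then $J^t$ satisfies the Palais--Smale condition for this metric. Indeed, if $J^t(u_k)$ is bounded and $\|u_k\|\to\infty$, then $R(u_k)\to\infty$, and $\|dJ^t(u_k)\|_*\to\infty$ by \eqref{eq:gradient}. A bounded Palais--Smale sequence has a convergent subsequence, by compactness of $\nabla R$.

There are no critical points of $J^t$ in $X_{t,L}$. By the deformation theorem \cite{Palais,Chang}, $X_{t,L'}$ is a deformation retract of $X_{t,L}$.

To change $t$, consider $F=(R-L')/Q$ on $\Hh\setminus\{0\}$. We have $X_{s,L'}=\{F\ge s\}$ for $s>0$, and these sets are closed in $\Hh$. At a point where $F=s$,
\[
 dF=-dJ^s/Q .
\]
By \eqref{eq:gradient}, $\|dF\|_*$ has a positive lower bound on the complete set $\{t\le F\le t'\}$. Flowing along $\nabla F/|\nabla F|_u^2$, with the gradient taken in the new metric, retracts $X_{t,L'}$ onto $X_{t',L'}$. This proves (i).

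\step{Step 3. The degree.}
Suppose the critical set of $J^t$ lies in an open ball $B$ centered at $0$. By compactness of $\nabla R$, $\|\nabla J^t\|$ has a positive lower bound on $2B\setminus B$. The Hilbert gradient $\nabla J^t$ is a smooth Fredholm map of index zero. By the Sard--Smale theorem it has regular values $y$ arbitrarily close to $0$. Put
\[
 \widetilde J(u)=J^t(u)-\psi(u)\langle y,u\rangle,
\]
where $\psi$ is a smooth radial cut-off, equal to one on $B$ and supported in $2B$.

For small $y$, the critical points of $\widetilde J$ are the solutions of $\nabla J^t=y$ in $B$. They are finite in number and nondegenerate, and they have finite Morse indices $m(u)$. The index formula for the Leray--Schauder degree gives
\[
 d_\omega(\rho/t)=\sum_u(-1)^{m(u)} .
\]

The functional $\widetilde J$ still satisfies the Palais--Smale condition. For large $L$, its sublevel $\{\widetilde J\le L\}$ has the homology of $\Hh$, and $\{\widetilde J\le-L\}=X_{t,L}$. By the Morse relations \cite{Palais,Chang}, $H_*(\Hh,X_{t,L})$ is finite dimensional with Euler characteristic $\sum_u(-1)^{m(u)}$. Part (i) extends this to all $L\ge L_0$.
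\end{proof}

\section{Consequences and examples}

\subsection{Continuous weights}

\begin{proof}[Proof of Corollary~\ref{cor:continuous}]
In (i), all strengths are nonpositive, so $\widehat\Gamma_i=\Gamma_i$. Every $p\in S$ satisfies condition (a) of Theorem~\ref{thm:bounds}. Moreover,
\[
 -\G\omega_i=\G(k\,dV_g-\omega_i)-\G k
\]
is bounded below. Hence every $p\notin S$ satisfies (b). In (ii), every point satisfies (b).

In (iii), $S$ is finite and $\widehat\Gamma_i=4\pi\Z_{\ge0}$. For nonnegative integer strengths and $\chi\le0$, the partial sums in \eqref{eq:series} are positive, by \cite[Corollary~1.2]{Sing}. Theorem~\ref{thm:main} gives a solution.
\end{proof}

\subsection{An example with infinitely many atoms}

Take continuous positive weights, $\omega_2=0$, and $\omega_1=\sum_{n\ge1}\alpha_n\delta_{p_n}$, where the $p_n$ are distinct, $-\frac12<\alpha_n<0$ and $\sum|\alpha_n|<\infty$. Let $\rho_1,\rho_2<4\pi$, with $\rho_1\ne4\pi(1+\alpha_n)$ for all $n$. Corollary~\ref{cor:continuous}(i) gives
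\[
 d_\omega(\rho)=1-\#\{n:4\pi(1+\alpha_n)<\rho_1\}.
\]
Thus the degree tends to $-\infty$ as $\rho_1\uparrow4\pi$. With finitely many sources, \eqref{eq:series} is bounded on bounded sets of parameters.

\subsection{Unbounded solution sets}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Fix a conformal coordinate $z\in D_1$ centered at $p$, where $p$ is arbitrary in case (ii). In this chart, densities and Laplacians are Euclidean. Let $\vartheta$ be a cut-off supported in $D_{1/2}$ and equal to one on $D_{1/4}$. We treat the two cases together, with the following data.

In case (i), let $a=a_p=(A,B)$, and assume $A\ge B$ by symmetry. Put
\[
 h_i^0=e^{-\alpha_{p,i}\G\delta_p},\qquad\ell(r)=1,\qquad\eps(r)=r,\qquad
 \sigma=\begin{cases}(1,1),&B>1,\\(1,0),&B=1,\\(1,B),&B<1.\end{cases}
\]
Since $a\notin\mathcal R$, both entries of $a'=a-K\sigma$ are positive.

In case (ii), put $a=\sigma=\one$, so that $a'=0$, and
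\[
 \ell(r)=\eps(r)=\exp\bigl(-\sqrt{\log(1/r)}\bigr),\qquad h_i^0=\ell(|z|)^{\vartheta}.
\]
Then $\Delta_g\log h_i^0\in L^1(M)$, with no point mass at $p$.

In both cases $\eps(r)^\gamma\log(1/r)\to0$ as $r\to0$, for every $\gamma>0$. Below, $\gamma$ denotes positive exponents that may change from line to line.

Let $Y$ be the Banach space of pairs $b\in C^0(M)^2$ with $\Delta_gb\in L^1(M)^2$, normed by $\|b\|_\infty+\|\Delta_gb\|_1$. Smooth pairs are dense in $Y$, as the heat semigroup shows. We look for weights of the form $h_i^0e^{b_i}$ with $\|b\|_Y<1$.

\step{Step 1. The outer solution.}
Put $h_i'=h_i^0\exp(b_i+(K\sigma)_i\G\delta_p)$. Near $p$ this is comparable to $|z|^{2a_i'-2}\ell(|z|)$. Rearrangement and polar integration give
\begin{equation}\label{eq:kato}
 \sup_{y\in M}\int_{E}h_i'\,(1+|G(\cdot,y)|)\le C\eps(r)^\gamma
\end{equation}
for every ball $E$ of small radius $r$.

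Hence $\phi\mapsto\G(h_i'\phi)$ is a bounded operator on $C^0(M)$. For $m\in(0,m_0)^2$, with $m_0$ small and independent of $b$, the contraction principle solves \eqref{eq:toda} with weights $h_i'$ and parameter $4\pi m$. We obtain densities
\begin{equation}\label{eq:outer}
 g_i=h_i'e^{c_i+(K\G g)_i},\qquad\int_Mg=m,
\end{equation}
with $\G g$ continuous.

Assume now that $b$ is smooth. On $D_{1/4}$ we have
\[
 g_i=|z|^{2a_i'-2}\ell(|z|)e^{\psi_i},\qquad\psi_i(z)-\psi_i(0)=O(\eps(|z|)^\gamma).
\]
For the last estimate, split the integral defining $\G g$ at radius $\sqrt{|z|}$ and use \eqref{eq:kato} on the inner part.

\step{Step 2. Insertion of the bubbles.}
Let $\delta>0$ be small, and write $\eps=\eps(\delta)$ and $\{i,j\}=\{1,2\}$. Put $x_1=\delta$. Put $x_2=0$ if $0<\sigma_2<1$, and $x_2=-\delta$ otherwise. Define
\[
 \lambda_i=\frac{\pi}{\sigma_i^2}\,e^{\psi_i(0)}\ell(\delta)\,\delta^{2a_i-2\sigma_i}|x_1-x_2|^{2\sigma_j},\qquad
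 U_i=|z-x_i|^{2\sigma_i}+\lambda_i ,
\]
with $\lambda_2=0$ and $U_2=1$ if $\sigma_2=0$. For $\sigma_i>0$ we have
\begin{equation}\label{eq:width}
 \lambda_i\delta^{-2\sigma_i}\asymp\ell(\delta)\delta^{2a_i'}=O(\eps^\gamma).
\end{equation}
The density
\[
 \beta_i=\frac{\Delta\log U_i}{4\pi}=\frac{\sigma_i^2\lambda_i|z-x_i|^{2\sigma_i-2}}{\pi U_i^2}
\]
has mass $\sigma_i$ on $\C$. Set
\[
 v_i=-\vartheta\log\bigl(U_i/|z|^{2\sigma_i}\bigr),\qquad f_i=g_ie^{(Kv)_i},\qquad
 e_i=f_i-g_i-\sigma_i\delta_p+\frac{\Delta_gv_i}{4\pi}.
\]
On $D_{1/4}$ we have $f_i=|z|^{2a_i-2}\ell(|z|)e^{\psi_i}U_j/U_i^2$. The point masses in $e_i$ cancel, and
\[
 e_i=f_i-g_i-\vartheta\beta_i+O(\eps^\gamma),
\]
with a uniform error coming from the derivatives of $\vartheta$. By \eqref{eq:outer},
\begin{equation}\label{eq:exact}
 \log f-K\G f=\log h^0+b-K\G e+\text{constant}.
\end{equation}
Thus $K\G f$ is an exact solution for the weights determined by $\widetilde b=b-K\G e$, with parameter $4\pi(m+\sigma+\int_Me)$.

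\step{Step 3. The error.}
We show that $\|e\|_1=O(\eps^\gamma)$. Fix a small $\kappa>0$. Let $\Omega_i=\{|z-x_i|<\eps^\kappa\delta\}$, with $\Omega_2=\varnothing$ if $\sigma_2=0$.
\begin{itemize}
\item On $\Omega_i$, the choice of $\lambda_i$ and \eqref{eq:width} give $f_i/\beta_i=1+O(\eps^\gamma)$.
\item Outside $\Omega_i$, the mass of $\beta_i$ is at most $C\ell(\delta)\delta^{2a_i'}\eps^{-2\kappa}$.
\item On $D_{2\delta}\setminus\Omega_i$, we have $U_j\le C\delta^{2\sigma_j}$ and $U_i\ge(\eps^\kappa\delta)^{2\sigma_i}$. The mass of $f_i$ there is at most $C\ell(\delta)\delta^{2a_i'}\eps^{-4\kappa}$.
\item On $D_{\sqrt\delta}\setminus D_{2\delta}$, we have $f_i\le Cg_i$. The mass of $g_i$ in $D_{\sqrt\delta}$ is $O(\eps^\gamma)$, by \eqref{eq:kato}.
\item Outside $D_{\sqrt\delta}$, we have $f_i/g_i=1+O(\eps^\gamma)$.
\end{itemize}
For small $\kappa$, these bounds prove the claim.

The densities $f_i$ and $\vartheta\beta_i$ have $L^s$ norm at most $\delta^{-C}$ for some $s>1$. Fix a large $n$, and split the integral $\G e(y)$ at distance $\delta^n$ from $y$. The outer part is $O(\eps^\gamma\log(1/\delta))$. The inner part tends to zero uniformly in $y$, by \eqref{eq:kato} for $g_i$ and by H\"older's inequality for the other terms. Hence $\G e\to0$ in $Y$.

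As $\delta\to0$, we therefore have $\widetilde b\to b$ in $Y$, and the parameter tends to $4\pi(m+\sigma)$. Also $f\rightharpoonup g+\sigma\delta_p$, so $\|K\G f\|_{X_0}\to\infty$.

\step{Step 4. A fixed weight.}
For fixed $\delta$, \eqref{eq:exact} shows that $tf$ is the density of a solution for $\widetilde b+(1-t)K\G f$, with the parameter multiplied by $t$. The linearization of \eqref{eq:toda} at this solution is $I-t\mathcal L$, where $\mathcal L$ is a compact operator independent of $t$. It is invertible for all $t\ne1$ close to $1$.

Consider the Baire space
\[
 \mathcal B=\{b\in Y:\|b\|_Y<1\}\times4\pi\bigl(\sigma+(0,m_0)^2\bigr).
\]
Let $\mathcal U_n$ be the set of $(b,\rho)\in\mathcal B$ that admit a nondegenerate solution of norm greater than $n$. It is open by the implicit function theorem, and dense by the construction above.

The sets $\widehat\Gamma_i$ do not depend on $b$, and the conditions $\rho_i\notin\widehat\Gamma_i$ define an open dense subset of $\mathcal B$. By Baire's theorem this subset meets $\bigcap_n\mathcal U_n$. At a point $(b,\rho)$ of the intersection, the solution set is unbounded.

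In case (i), take $h_i^*=e^{b_i}$. In case (ii), take
\[
 \omega_i=\frac1{4\pi}\Delta_g(\log h_i^0+b_i)\,dV_g .
\]
This measure has a density in $L^1(M)$, and $e^{-\G\omega_i}$ is a constant multiple of $h_i^0e^{b_i}$.
\end{proof}

\end{document}
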